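\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bi}{{\bf i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Kraus Rule Need Not Be Assumed\\
{\Large A Stable Representation Theorem for Quantum Dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeBrota, Fuchs, and Schack have argued that a quantum channel records an agent's indifference to a measurement she might have made. Their representation theorem takes the Kraus update rule, and with it complete positivity, as an axiom. Can one do without that axiom and still avoid any appeal to a second system? And what survives if the agent's judgments are only approximate? Here we prove a representation theorem for arbitrary update policies that obey van Fraassen's reflection principle. To each measurement we attach a defect, computed from the agent's odds for gambles on the system alone. It registers how far her updates fail to keep pure states pure, and whether they turn her best guess into an orthogonal one. If she is indifferent to an adaptive sequence of measurements, her dynamics differs from a completely positive map by at most a universal constant times the expected total defect. The constant depends neither on the dimension nor on the number of measurements, and the bound is optimal apart from the value of that constant. Zero defect yields exactly the quantum channels and, in continuous time, exactly the Lindblad equations. The main tool is a dimension-free stability theorem, with optimal rates, for Davies's classification of the positive maps that preserve purity.
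\end{abstract}

\section{Introduction}
\label{sec:intro}

\begin{flushright}
\parbox{3.3in}{Unperformed experiments have no results.}\\[4pt]
--- Asher Peres, 1978 \cite{Peres}
\end{flushright}

Why should quantum dynamics be completely positive? The textbook answer brings in a second system. Either the system evolves unitarily together with an environment, or it might be entangled with a bystander, and then the joint state had better remain positive~\cite{Kraus}. In both versions, a constraint on one system is justified by assumptions about something else.

QBism has reason to want a different answer. It reads quantum theory as advice to an agent who gambles on the consequences of her own actions~\cite{FS13}, and that agent may have no numerical beliefs about any environment. DeBrota, Fuchs, and Schack~\cite{DFS} have accordingly proposed to ground dynamics in a measurement the agent does not perform. Suppose she can think of a measurement, to be made between now and some later time, that makes no difference to her present odds for gambles at the later time. Van Fraassen's reflection principle~\cite{vF} tells her what those odds must be if she measures. Indifference carries them over to the case in which she does not. The result is a completely positive trace-preserving (CPTP) map, or channel.

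Complete positivity comes out of this argument because it was put in. The updates following the hypothetical measurement are required to have Kraus form, and Ref.~\cite{DFS} explicitly adopts the positivity of their Choi matrices as an axiom. One would like to know which judgments about the system itself make that axiom appropriate. One would also like the answer to tolerate imprecision. A characterization would be of little use if it failed as soon as the agent entertained a small doubt, or if the allowed doubt shrank with the dimension of her Hilbert space.

In this paper we let the agent update by any policy that respects reflection, and we ask two questions about it. If she starts from a pure state and learns the outcome, how mixed can her new state be? And can her new best guess be orthogonal to her old state? Both are questions about the prices of lottery tickets. The answers define a number, the \emph{defect} of the measurement. Our main result is that, for any adaptive sequence of measurements, there is a channel $\Psi$ such that
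\begin{equation}
\|\Lambda(\rho)-\Psi(\rho)\|_1\;\le\;\varepsilon(\rho)+936\,\cD(\rho)
\label{eq:headline}
\end{equation}
for every state $\rho$. Here $\Lambda(\rho)$ is the state she assigns for the later time if she does nothing, $\varepsilon(\rho)$ measures her departure from indifference, and $\cD(\rho)$ is the total defect she expects to accumulate. Nothing at all is assumed about the function $\Lambda$. Conversely, every channel arises with $\varepsilon=\cD=0$.

Section~\ref{sec:qbism} recalls the setting. Section~\ref{sec:reflection} extracts what reflection alone can give and defines the defect. Section~\ref{sec:kraus} contains the mathematical work, a derivation of the Kraus rule with error bounds. The representation theorem follows in Section~\ref{sec:dynamics}, together with an example showing that it is optimal up to the constant. Sections~\ref{sec:continuous} and~\ref{sec:decoherence} treat continuous dynamics and decoherence, and Section~\ref{sec:conclusion} concludes.

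Before starting, we should say what is borrowed. That consistency under mixing makes updates linear is an old idea~\cite{DaviesLewis,Kraus}; see Ref.~\cite{FBC} for a Gleason-type treatment of sequential measurements. Simon, Bu\v{z}ek, and Gisin~\cite{SBG}, Masanes, Galley, and M\"uller~\cite{MGM}, and most recently Fiorentino and Weigert~\cite{FW} derive complete positivity from operational requirements. These derivations are exact, and they use composite systems. Preservation of purity is Ozawa's ``quasicompleteness''~\cite{Ozawa}.

The closest mathematical predecessor is a theorem of Davies~\cite[Sec.~2.3]{Davies}. In finite dimension it says that a positive linear map sending every pure state to a multiple of a pure state has one of the forms
\begin{equation}
\rho\mapsto A\rho A^\dagger\;,\qquad
\rho\mapsto A\rho^{\rm T}A^\dagger\;,\qquad
\rho\mapsto \tr(\rho E)\,|f\rangle\langle f|\;.
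\label{eq:davies}
\end{equation}
Yang and Hou~\cite{YangHou} give a related exact characterization of measurement updates. Excluding an antilinear alternative by a continuity requirement is familiar from Wigner's theorem, and we borrow the device of a fixed reference vector from Bargmann's proof of that theorem~\cite{Bargmann}. The case of exactly zero defect is thus a short step from known results.

The inequality~(\ref{eq:headline}) requires much more. A compactness argument applied to Davies's theorem gives an error of unspecified order that depends on the dimension, and such errors cannot be summed over a long sequence of weak measurements. There are stability results for Wigner's theorem and its relatives, notably those of Cuesta and Wolf~\cite{CW} and the dimension-independent bounds of Looi~\cite{Looi}. They assume that transition probabilities or distances are nearly preserved, which is false for an informative measurement. We therefore prove a stable form of Davies's theorem from scratch. To our knowledge it is the first.

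\section{QBism}
\label{sec:qbism}

We keep the static part of the formalism as it stands in Ref.~\cite{DFS}. An agent assigns a density operator $\rho$ on $\mathbb{C}^d$, $d\ge2$, to a system. To an action she assigns a finite POVM $\{E_i\}$, whose elements we take to be nonzero. Her fair price for a ticket paying \$1 on outcome $i$ is $\tr\rho E_i$. The largest disagreement between two states over the price of such a ticket is half their distance in the trace norm $\|\cdot\|_1$.

All her reasoning takes place at a time $t_0$. Write $\Lambda(\rho)$ for the state she uses at $t_0$ to price gambles at a later time $t_2$, given that her present state is $\rho$ and that she plans no action in between. The theorem of Ref.~\cite{DFS} concerns a hypothetical measurement at an intermediate time $t_1$. If her updates for it are given by Kraus operators $A_i$, and if for every $\rho$ she judges it irrelevant to these prices, then $\Lambda(\rho)=\sum_iA_i\rho A_i^\dagger$.

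We drop the Kraus operators. By a \emph{step} we mean a POVM together with an \emph{update policy}. This is a function giving the state $u_i(\rho)$ the agent commits to using after outcome $i$, for every prior $\rho$ with $\tr\rho E_i>0$. It is convenient to combine the probability and the new state into
\begin{equation}
\Phi_i(\rho)=\tr(\rho E_i)\,u_i(\rho)\;,
\end{equation}
with $\Phi_i(\rho)=0$ when the probability vanishes.

A little notation will shorten the formulas. For any vector $z$, normalized or not, we write $[z]=|z\rangle\langle z|$, $\Phi[z]=\Phi([z])$, and $E(z)=\langle z|E|z\rangle$. The letter $\psi$ always denotes a unit vector. A \emph{plane} is a two-dimensional complex subspace, so that its rays form a Bloch sphere. We put $\Ad_A(X)=AXA^\dagger$. For a linear map $\Delta$ we use the norm
\begin{equation}
\|\Delta\|=\max_\rho\|\Delta(\rho)\|_1=\max_\psi\|\Delta[\psi]\|_1\;.
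\end{equation}

We will often pass from diagonal to off-diagonal terms. Suppose $E\ge0$ and $\|\Delta[z]\|_1\le cE(z)$ for all $z$ in some subspace. Then for $x,y$ in that subspace,
\begin{equation}
\big\|\Delta(|x\rangle\langle y|)\big\|_1\le2c\sqrt{E(x)E(y)}\;,\qquad
\big\|\Delta(|x\rangle\langle y|+|y\rangle\langle x|)\big\|_1\le2c\sqrt{E(x)E(y)}\;.
\label{eq:polar}
\end{equation}
Indeed, the two arguments of $\Delta$ equal $\frac14\sum_{k=0}^3i^k[x+i^ky]$ and $\frac12([x+y]-[x-y])$, so both norms are at most $c(E(x)+E(y))$. Now replace $x,y$ by $tx,y/t$ and take the infimum over $t>0$.

\section{Reflection}
\label{sec:reflection}

The reflection principle requires an agent's present price for a ticket to equal her expectation of her future price for it. An agent who violates it is exposed to a Dutch book~\cite{vF,FS12}.

\subsection{Coherent Policies}

Suppose the agent expects to receive some news before she measures, which with probability $q_k$ will leave her with the state $\rho_k$. Reflection, applied to tickets on single measurements, makes her present state $\rho=\sum_kq_k\rho_k$. Now consider a ticket that pays if her measurement gives $i$ and a subsequent one gives an outcome with POVM element $F$. Her price after the news is $\tr F\Phi_i(\rho_k)$, and her price now is $\tr F\Phi_i(\rho)$. Since $F$ is arbitrary, reflection demands
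\begin{equation}
\Phi_i\Big(\sum_kq_k\rho_k\Big)=\sum_kq_k\Phi_i(\rho_k)\;.
\label{eq:coherent}
\end{equation}
We call a step \emph{coherent} if this holds for all finite mixtures.\footnote{A judgment is built into the notion of a policy, namely that the update depends on the agent's earlier beliefs about the system only through $\rho$. A fixed set of Kraus operators embodies the same judgment.} An affine map on the states has a unique linear extension. Hence in a coherent step each $\Phi_i$ is a positive linear map with $\tr\Phi_i(\rho)=\tr\rho E_i$. Conversely, any such family of maps is coherent. This use of reflection therefore gives positivity and no more.

A \emph{plan} is a finite tree of coherent steps to be taken between $t_0$ and $t_2$. The step taken next may depend on the record $v$ of outcomes so far. As in Ref.~\cite{DFS}, the agent contemplates no changes of state during the plan other than these updates. Let $\Phi_v$ be the composition of the maps along $v$, so that $p(v|\rho)=\tr\Phi_v(\rho)$ is her probability of reaching $v$. If she intends to carry out the plan, reflection requires her to price gambles at $t_2$ with the reflected state
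\begin{equation}
\tilde\rho=\sum_{\bi}\Phi_{\bi}(\rho)\;,
\label{eq:reflected}
\end{equation}
where $\bi$ runs over the complete records.

\subsection{Two Traits of Conditioning}

What distinguishes learning an outcome from an arbitrary change of mind? In classical probability, conditioning leaves a point mass where it was. That is too much to ask in quantum theory, but two weaker traits make sense. A maximally sharp belief might remain maximally sharp, and it might never be turned into a belief that contradicts it. We will measure how far a policy departs from these traits.

Fix one outcome of a coherent step, with map $\Phi$ and POVM element $E$. Let $\mu_1\ge\mu_2$ be the two largest eigenvalues of $E$. For $X\ge0$ put $\iota(X)=\tr X-\lambda_{\max}(X)$, and define the \emph{impurity} of the outcome by
\begin{equation}
\eta=\max_\psi\;\iota\big(\Phi[\psi]\big)\;.
\end{equation}
Clearly $\eta\le\mu_1$. We call a top eigenvector of $\Phi[\psi]$ the agent's \emph{best guess}. The number $\iota(\Phi[\psi])$ is her price for a ticket that pays if the outcome occurs and a subsequent test of her best guess fails.

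Call a plane \emph{admissible} if $E(\psi)>2\eta$ for every $\psi$ in it. For such $\psi$ the largest eigenvalue of $\Phi[\psi]$ exceeds $\eta$ and the others do not. The best guess is then a unique ray depending continuously on $\psi$. We call the outcome \emph{steady} if there is at least one admissible plane on which the best guess is never orthogonal to the prior $\psi$.

However large $d$ may be, steadiness needs checking on only one Bloch sphere. For instance, it is enough to have a plane on which
\begin{equation}
\langle\psi|\Phi[\psi]|\psi\rangle>2\eta\;,
\label{eq:ticket}
\end{equation}
because the left side is at most $E(\psi)$, and is at most $\eta$ if the best guess is orthogonal to $\psi$. The left side is again a price, that of a ticket which pays if the outcome occurs and a test of $\psi$ then succeeds.

A steady outcome has $\mu_2>2\eta$ by the min-max principle. We define the \emph{defect} of an outcome to be
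\begin{equation}
\delta=
\begin{cases}
\eta\sqrt{\mu_1/\mu_2}&\text{if the outcome is steady,}\\[2pt]
\eta+\sqrt{\mu_1\mu_2}&\text{otherwise.}
\end{cases}
\label{eq:defect}
\end{equation}
It vanishes exactly when $\eta=0$ and either the outcome is steady or $E$ has rank one.

For weak measurements there is a simpler quantity. Call a step \emph{gentle} if, for all $i$ and $\psi$,
\begin{equation}
E_i\ge\tfrac12\|E_i\|_\infty I
\qquad\text{and}\qquad
\langle\psi|u_i([\psi])|\psi\rangle>\tfrac12\;.
\label{eq:gentle}
\end{equation}
In words, no likelihood ratio exceeds two, and whatever pure state was certain before remains more likely than not to pass its test. Let
\begin{equation}
\bar\eta=\max_\psi\sum_i\iota\big(\Phi_i[\psi]\big)
\end{equation}
be the largest \emph{expected} impurity of the agent's new state. The defect of a step is
\begin{equation}
D=\sum_i\delta_i\quad\text{in general,}\qquad
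D=\min\Big\{\sum_i\delta_i\,,\;26\,\bar\eta\Big\}\quad\text{for a gentle step.}
\end{equation}
The factor 26 merely lets us use one constant for both cases below. Finally, the expected defect of a plan is
\begin{equation}
\cD(\rho)=\sum_vp(v|\rho)\,D_v\;,
\end{equation}
where $v$ runs over the incomplete records, including the empty one, and $D_v$ is the defect of the step taken after $v$.

\section{The Kraus Rule}
\label{sec:kraus}

Our task is to show that a step with small defect is close to one governed by Kraus operators. We first treat a single outcome on a single Bloch sphere, then that outcome on the whole space, and finally all outcomes together.

\subsection{One Bloch Sphere}

The three forms in Eq.~(\ref{eq:davies}) can be told apart topologically. A continuous map from the Bloch sphere of a plane to the space of rays $\mathbb{CP}^{d-1}$ has an integer \emph{degree}, its class in $H_2(\mathbb{CP}^{d-1};\mathbb{Z})\cong\mathbb{Z}$. Up to a sign convention this is the Chern number. It is invariant under homotopy. It equals $1$ for a map induced by an injective linear operator, $-1$ for an injective antilinear one, and $0$ for a constant. Complex conjugation of the output reverses its sign.

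Two maps whose values are nowhere orthogonal have the same degree. To see this, choose unit representatives $a,b$ of the two values with $\langle a|b\rangle>0$. The ray of $(1-s)a+sb$ does not depend on the choice and provides a homotopy. By the degree of a plane we mean the degree of the best-guess map on it.

\begin{lemma}
\label{lem:degree}
For a given outcome, all admissible planes have the same degree. If the outcome is steady, that degree is $1$.
\end{lemma}

\begin{proof}
A plane is admissible when the form $E-2\eta I$ is positive definite on it. Let $\Pi$ project onto the span of the eigenvectors of $E$ with eigenvalue greater than $2\eta$. For $0\le s\le1$, applying $\Pi+s(I-\Pi)$ to a vector cannot decrease the value of the form. These operators therefore deform any admissible plane, through admissible planes, into the range of $\Pi$. All planes in that range are admissible, and they form a connected Grassmannian. So any two admissible planes are joined by a path of admissible planes, along which the degree is constant. On a plane witnessing steadiness the best-guess map is nowhere orthogonal to $\psi\mapsto\psi$, and so has degree $1$.
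\end{proof}

The next lemma is the source of our linear error bounds.

\begin{lemma}
\label{lem:plane}
Let $E$ be positive definite on a plane $W$, and suppose $\iota(\Phi[z])\le\theta E(z)$ for all $z\in W$, where $\theta\le1/50$. Then $W$ has degree $0$, $1$, or $-1$. If the degree is $0$, there is a unit vector $g$ with
\begin{equation}
\langle g|\Phi[z]|g\rangle\ge(1-4\theta)E(z)\qquad(z\in W)\;.
\label{eq:reset}
\end{equation}
If the degree is $1$, there is a linear $V:W\to\mathbb{C}^d$ with $|Vz|^2=E(z)$ and
\begin{equation}
\big\|\Phi[z]-[Vz]\big\|_1\le13\,\theta\,E(z)\qquad(z\in W)\;.
\label{eq:direct}
\end{equation}
\end{lemma}

\begin{proof}
Use $E$ as the inner product on $W$. Then $\Phi$ becomes a positive trace-preserving map on a qubit. Write its output for the unit Bloch vector $r$ as $\Gamma_r=\omega+M_r$, with $M_r$ linear in $r$. Each $\Gamma_r$ has an eigenvalue of at least $1-\theta$, so the best guess is unique and the degree is defined. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\omega$. Let $P$ project onto its first two eigenvectors, and put $Q=I-P$.

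A rank-two projector whose range contains the top eigenvectors of $\Gamma_r$ and $\Gamma_{-r}$ has weight at least $1-\theta$ in both states, and hence in their average $\omega$. Since also $\Gamma_r\le2\omega$, we have
\begin{equation}
\lambda_1+\lambda_2\ge1-\theta\;,\qquad \tr Q\Gamma_r\le2\theta\;.
\label{eq:weights}
\end{equation}
By interlacing, the smaller eigenvalue of the $2\times2$ matrix $P\Gamma_rP$ is at most $\theta$.

In the eigenbasis of $\omega$, the off-diagonal entry of $P\Gamma_rP$ is a real-linear function of $r\in\mathbb{R}^3$ with values in $\mathbb{C}$. It therefore vanishes at some antipodal pair $\pm r_0$. At these two points the matrix is diagonal, with trace at least $1-2\theta$ and smaller entry at most $\theta$. So each diagonal entry is either at most $\theta$ or at least $1-3\theta$. The average of the two second diagonal entries is $\lambda_2$, whence
\begin{equation}
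\lambda_2\le\theta\qquad\text{or}\qquad\lambda_2\ge\tfrac12(1-3\theta)\;.
\end{equation}

In the first case $\lambda_1\ge1-2\theta$. With $g$ the top eigenvector of $\omega$, the inequality $\Gamma_r\le2\omega$ gives Eq.~(\ref{eq:reset}). As $1-4\theta>\theta$, the best guess is never orthogonal to $g$, and the degree is $0$.

Now take the second case. We first bound the block $X=Q\Gamma_rP=QM_rP$, which is absent if $d=2$. The operator $R_r=\Gamma_r-\Gamma_r^2$ is positive with trace at most $2\theta$. Thus $\|QR_rP\|_1\le\sqrt{\tr QR_r\,\tr PR_r}\le\theta$. On the other hand,
\begin{equation}
\tfrac12\,Q(R_r-R_{-r})P=X-\omega X-X\omega\;,
\end{equation}
and the right side has trace norm at least $(1-\lambda_3-\lambda_1)\|X\|_1\ge\lambda_2\|X\|_1$. It follows that
\begin{equation}
2\|X\|_1\le\frac{2\theta}{\lambda_2}\le\frac{4\theta}{1-3\theta}\le4.5\,\theta\;.
\label{eq:offblock}
\end{equation}

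Next write $P\Gamma_rP=\frac12\big(\tau_rI+(c+Br)\cdot\sigma\big)$, where $\sigma$ is the vector of Pauli matrices on the range of $P$, $c\in\mathbb{R}^3$, and $B$ is a real $3\times3$ matrix. What we have shown so far gives
\begin{equation}
1-2\theta\le\tau_r\le1\;,\qquad
\tau_r-2\theta\le|c+Br|\le1\;,\qquad
|c|=\lambda_1-\lambda_2\le3\theta\;.
\end{equation}
The average of $\tau_r$ and $\tau_{-r}$ is $\lambda_1+\lambda_2$, so the average of $|c+Br|$ and $|c-Br|$ is at least $1-3\theta$. By the parallelogram law,
\begin{equation}
1\;\ge\;|Br|^2=\tfrac12\big(|c+Br|^2+|c-Br|^2\big)-|c|^2\;\ge\;(1-3\theta)^2-9\theta^2=1-6\theta\;.
\end{equation}
The polar decomposition supplies an orthogonal matrix $O$ with $\|B-O\|_\infty\le1-\sqrt{1-6\theta}\le3.5\,\theta$. The trace norm of $\frac12(aI+b\cdot\sigma)$ is $\max\{|a|,|b|\}$. Hence $P\Gamma_rP$ is within $6.5\,\theta$ of the pure state $\frac12(I+Or\cdot\sigma)$. By Eqs.~(\ref{eq:weights}) and~(\ref{eq:offblock}), $\Gamma_r$ is within $(6.5+4.5+2)\theta=13\theta$ of that state.

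The map $r\mapsto Or$ is implemented by an isometry $V$ from the qubit onto the range of $P$, linear if $\det O=1$ and antilinear if $\det O=-1$. Since $1-13\theta>\theta$, the best guess for $z$ is never orthogonal to $Vz$. The degree is therefore $\det O$, which completes the proof.
\end{proof}

\subsection{The Whole Hilbert Space}

Lemma~\ref{lem:plane} gives a different $V$ on each plane, and we need a single operator. Assembling it entry by entry would cost a factor depending on $d$. Instead we define it by one formula, and use the fact that every vector shares a plane with a fixed reference vector.

\begin{lemma}
\label{lem:anchor}
Let $E(e)=1$, let $f$ be a unit top eigenvector of $\Phi[e]$, and define the linear operator
\begin{equation}
Az=\Phi\big(|z\rangle\langle e|\big)f\;.
\label{eq:A}
\end{equation}
Then $|Az|\le2\sqrt{E(z)}$ for all $z$. If $W$ is a plane of degree $1$ as in Lemma~\ref{lem:plane} and $e\in W$, then for all $z\in W$,
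\begin{equation}
\big\|\Phi(|z\rangle\langle e|)-|Az\rangle\langle f|\big\|_1\le34\,\theta\sqrt{E(z)}\;,\qquad
\big\|\Phi[z]-[Az]\big\|_1\le80\,\theta\,E(z)\;.
\label{eq:anchor}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Eq.~(\ref{eq:polar}), since $\|\Phi[z]\|_1=E(z)$. By Eqs.~(\ref{eq:direct}) and~(\ref{eq:polar}),
\begin{equation}
\Phi(|z\rangle\langle e|)=|Vz\rangle\langle Ve|+R\;,\qquad\|R\|_1\le26\,\theta\sqrt{E(z)}\;.
\end{equation}
The pure states $[Ve]$ and $[f]$ lie within $13\theta$ and $2\theta$ of $\Phi[e]$, respectively. Their distance is $2\sqrt{1-|a|^2}$, where $a=\langle Ve|f\rangle$, and so $\sqrt{1-|a|^2}\le7.5\,\theta$. The first operator in Eq.~(\ref{eq:anchor}) equals $\Phi(|z\rangle\langle e|)(I-[f])$, and its norm is thus at most $(7.5+26)\theta\sqrt{E(z)}$. Also $Az=aVz+Rf$, so
\begin{equation}
\big\|[Az]-[Vz]\big\|_1\le\big((7.5\,\theta)^2+52\,\theta+(26\,\theta)^2\big)E(z)\le67\,\theta\,E(z)\;.
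\end{equation}
Adding Eq.~(\ref{eq:direct}) finishes the proof.
\end{proof}

We can now give the stable form of Davies's theorem.

\begin{theorem}
\label{thm:davies}
Let $\Phi$ be a nonzero positive linear map on the $d\times d$ matrices with $\tr\Phi(\rho)=\tr\rho E$, and define $\eta$, $\mu_1$, $\mu_2$, and $\delta$ as above.
\begin{enumerate}
\item[(a)] There is an operator $A$ with $\|\Phi-\Ad_A\|\le312\,\delta$.
\item[(b)] Steady or not, $\Phi$ is within $32\sqrt{\mu_1\eta}$ of a map of one of the three forms~(\ref{eq:davies}).
\end{enumerate}
\end{theorem}

\begin{proof}
Both claims are homogeneous in $\Phi$, so assume $\mu_1=1$. Let $e,e'$ be orthonormal eigenvectors of $E$ for $\mu_1,\mu_2$. Let $f$ be a unit top eigenvector of $\Phi[e]$, with eigenvalue $\lambda\ge1-\eta$. Every unit vector can be written as $\psi=\alpha e+\beta x$ with $x$ a unit vector orthogonal to $e$.

\emph{An elementary bound.} Since $E(x)\le\mu_2$, expanding $[\psi]$ and using Eq.~(\ref{eq:polar}) gives
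\begin{equation}
\big\|\Phi[\psi]-|\alpha|^2[f]\big\|_1\le2\eta+2|\alpha\beta|\sqrt{\mu_2}+\mu_2\le2\eta+2\sqrt{\mu_2}\;.
\end{equation}
This bounds $\|\Phi-\Ad_A\|$ for $A=|f\rangle\langle e|$, and proves (a) for outcomes that are not steady. If $\mu_2\le100\eta$, the bound is at most $22\sqrt\eta$, and for a steady outcome it is also at most $202\,\eta/\sqrt{\mu_2}$. So both claims hold in that case.

From now on let $\mu_2>100\eta$. Call a unit vector $x\perp e$ \emph{good} if $E(x)\ge\mu_2/2$. On the plane spanned by $e$ and a good $x$, the form $E$ is diagonal with entries $1$ and $E(x)>50\eta$. This plane is admissible, and Lemma~\ref{lem:plane} applies to it with $\theta=\eta/E(x)$. By Lemma~\ref{lem:degree} all such planes have the same degree, which is $1$ if the outcome is steady.

Good vectors control all the others. Given any unit $x\perp e$, adjust the phase of $e'$ so that ${\rm Re}\,\langle e'|x\rangle=0$, and put $w_\pm=(e'\pm x)/\sqrt2$. These are unit vectors with $E(w_\pm)=(\mu_2+E(x))/2$. Thus $w_+$, $w_-$, and $e'$ are good, and
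\begin{equation}
x=(w_+-w_-)/\sqrt2\;,\qquad[x]=[w_+]+[w_-]-[e']\;.
\label{eq:good}
\end{equation}

\emph{Degree $1$.} Take $A$ from Eq.~(\ref{eq:A}) and let $\Delta=\Phi-\Ad_A$. Since $Ae=\lambda f$, we have $\|\Delta[e]\|_1=1-\lambda^2\le2\eta$. For good $x$, Lemma~\ref{lem:anchor} gives $\|\Delta[x]\|_1\le80\eta$ and
\begin{equation}
\big\|\Delta(|x\rangle\langle e|)\big\|_1\le\frac{34\eta}{\sqrt{E(x)}}+(1-\lambda)|Ax|\le\frac{36\eta}{\sqrt{E(x)}}\le\frac{36\sqrt2\,\eta}{\sqrt{\mu_2}}\;.
\end{equation}
By Eq.~(\ref{eq:good}), every unit $x\perp e$ then satisfies $\|\Delta[x]\|_1\le240\eta$ and $\|\Delta(|x\rangle\langle e|)\|_1\le72\eta/\sqrt{\mu_2}$. Consequently
\begin{equation}
\|\Delta[\psi]\|_1\le2\eta|\alpha|^2+240\eta|\beta|^2+2|\alpha\beta|\frac{72\eta}{\sqrt{\mu_2}}\le\frac{312\,\eta}{\sqrt{\mu_2}}\le32\sqrt\eta\;.
\end{equation}
This completes (a), and proves (b) for this degree.

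\emph{Degree $-1$.} The map $\rho\mapsto\Phi(\rho)^{\rm T}$ has the same $E$ and $\eta$, and degree $1$. By the previous case, $\Phi$ is within $32\sqrt\eta$ of a map $\rho\mapsto(A\rho A^\dagger)^{\rm T}$. This has the second form in Eq.~(\ref{eq:davies}).

\emph{Degree $0$.} Consider the nonnegative quadratic form $N(z)=\tr\big((I-[f])\Phi[z]\big)$. It satisfies $N(e)\le\eta$. For good $x$, take $g$ from Eq.~(\ref{eq:reset}). Applied to $z=e$, that inequality gives $|\langle g|f\rangle|^2\ge1-4\theta-\eta\ge1-5\theta$. Let $\omega=\Phi[x]/E(x)$. The triangle inequality for the Hilbert--Schmidt norm gives
\begin{equation}
\big\|(I-[f])\sqrt\omega\big\|_2\le\big|(I-[f])g\big|+\big\|(I-[g])\sqrt\omega\big\|_2\le(\sqrt5+2)\sqrt\theta\;.
\end{equation}
So $N(x)\le18\,\theta E(x)=18\eta$. Because $\sqrt N$ is a seminorm, Eq.~(\ref{eq:good}) yields $N(x)\le36\eta$ for every unit $x\perp e$, and then $N(\psi)\le(|\alpha|+6|\beta|)^2\eta\le37\eta$. Finally, any state $\rho$ satisfies $\|\rho-[f]\|_1\le2\sqrt{1-\langle f|\rho|f\rangle}$ by the Fuchs--van de Graaf inequality~\cite{FvdG}. Hence
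\begin{equation}
\big\|\Phi[\psi]-E(\psi)[f]\big\|_1\le2\sqrt{E(\psi)N(\psi)}\le2\sqrt{37\eta}\;,
\end{equation}
which gives the third form.
\end{proof}

\subsection{The Whole Measurement}

It remains to treat the outcomes together and to make the approximating operators resolve the identity exactly. We will use the fact that if $\sum_iK_i^\dagger K_i=I$ and $X$ is Hermitian, then
\begin{equation}
\sum_i\|K_iXK_i^\dagger\|_1\le\|X\|_1\;,
\label{eq:contract}
\end{equation}
as one sees by splitting $X$ into its positive and negative parts.

\begin{lemma}
\label{lem:step}
For a coherent step with defect $D$, there are operators $K_i$ with $\sum_iK_i^\dagger K_i=I$ such that, for every state $\rho$,
\begin{equation}
\sum_i\big\|\Phi_i(\rho)-K_i\rho K_i^\dagger\big\|_1\le936\,D\;.
\label{eq:step}
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=312D$. We first find operators $A_i$, not yet normalized, with
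\begin{equation}
\sum_i\big\|\Phi_i(\rho)-A_i\rho A_i^\dagger\big\|_1\le\xi\quad\text{for all }\rho\;.
\label{eq:unnormalized}
\end{equation}
If $D=\sum_i\delta_i$, Theorem~\ref{thm:davies}(a) provides them.

Otherwise the step is gentle and $D=26\bar\eta$. Write $m_i=\|E_i\|_\infty$. Fix one nonzero vector $e_*$, and define each $A_i$ by Eq.~(\ref{eq:A}) with reference vector $e_*/\sqrt{E_i(e_*)}$. By convexity it suffices to treat $\rho=[\psi]$. Choose a plane $W$ containing $e_*$ and $\psi$, and let $\theta_i$ be the maximum of $\iota(\Phi_i[z])/E_i(z)$ over nonzero $z\in W$.

By the second condition in Eq.~(\ref{eq:gentle}), the best guess is never orthogonal to the prior, since otherwise two orthogonal vectors would each have weight above $1/2$. So if $\theta_i\le1/50$, the plane has degree $1$, and Lemma~\ref{lem:anchor} gives $\|\Phi_i[\psi]-[A_i\psi]\|_1\le80\,\theta_im_i$. If $\theta_i>1/50$, the same norm is at most $E_i(\psi)+|A_i\psi|^2\le5m_i$. In both cases it is at most $250\,\theta_im_i$.

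The maxima $\theta_i$ may be attained at different points, but four priors suffice to bound them all. For unit $z\in W$ let $Q_i(z)=E_i(z)^2-\tr\big(\Phi_i[z]^2\big)$. From $\lambda_{\max}^2\le\tr X^2\le\lambda_{\max}\tr X$ for $X\ge0$ we get
\begin{equation}
E_i(z)\,\iota(\Phi_i[z])\le Q_i(z)\le2E_i(z)\,\iota(\Phi_i[z])\;.
\end{equation}
Now $Q_i$ is a nonnegative polynomial of degree at most two on the Bloch sphere of $W$. Its sum over the vertices of an inscribed regular tetrahedron does not depend on the tetrahedron, and every point is a vertex of one. Fixing one tetrahedron $\psi_1,\ldots,\psi_4$, we therefore have $\max Q_i\le\sum_kQ_i(\psi_k)$. Since $m_i/2\le E_i(z)\le m_i$,
\begin{equation}
\sum_i\theta_im_i\le\sum_i\frac{4}{m_i}\max Q_i\le8\sum_{k=1}^4\sum_i\iota(\Phi_i[\psi_k])\le32\,\bar\eta\;.
\end{equation}
As $250\cdot32\le312\cdot26$, Eq.~(\ref{eq:unnormalized}) follows.

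Now we normalize. If $\xi\ge2/3$, take $K_i=\sqrt{E_i}$; the left side of Eq.~(\ref{eq:step}) is at most $2\le3\xi$. If $\xi<2/3$, let $G=\sum_iA_i^\dagger A_i$. Taking traces in Eq.~(\ref{eq:unnormalized}) shows that $\|G-I\|_\infty\le\xi$, so we may set $K_i=A_iG^{-1/2}$. By Eq.~(\ref{eq:contract}),
\begin{align}
\sum_i\big\|A_i\rho A_i^\dagger-K_i\rho K_i^\dagger\big\|_1
&\le\big\|G^{1/2}\rho\,G^{1/2}-\rho\big\|_1
\le\|G^{1/2}-I\|_\infty\big(\|G^{1/2}\|_\infty+1\big)\nonumber\\
&\le\xi\,\frac{1+\sqrt{5/3}}{1+\sqrt{1/3}}\le2\xi\;.
\end{align}
The total error is at most $3\xi=936D$.
\end{proof}

\section{Dynamics}
\label{sec:dynamics}

We return to the agent who intends to do nothing between $t_0$ and $t_2$. She prices her gambles with $\Lambda(\rho)$, where $\Lambda$ is an arbitrary function from states to states. Had she intended to carry out a given plan, she would have used the reflected state~(\ref{eq:reflected}). The number
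\begin{equation}
\varepsilon(\rho)=\|\Lambda(\rho)-\tilde\rho\|_1
\end{equation}
is twice the largest amount by which that intention would change the price of a ticket. The indifference judgment of Ref.~\cite{DFS} is that $\varepsilon$ vanishes identically. We now have all we need for the representation theorem.

\begin{theorem}
\label{thm:main}
For every plan there are operators $K_\bi$, one for each complete record, with $\sum_\bi K_\bi^\dagger K_\bi=I$ and
\begin{equation}
\sum_\bi\big\|\Phi_\bi(\rho)-K_\bi\rho K_\bi^\dagger\big\|_1\le936\,\cD(\rho)
\label{eq:records}
\end{equation}
for every state $\rho$. In particular, the channel $\Psi(\rho)=\sum_\bi K_\bi\rho K_\bi^\dagger$ satisfies
\begin{equation}
\|\Lambda(\rho)-\Psi(\rho)\|_1\le\varepsilon(\rho)+936\,\cD(\rho)\;.
\label{eq:main}
\end{equation}
Conversely, every channel is the map $\rho\mapsto\tilde\rho$ of a three-step plan in which all defects vanish.
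\end{theorem}

\begin{proof}
The step with POVM $\{I\}$ and the identity update has zero defect. By padding with such steps we may assume that all complete records have the same length $n$. For the step following each record $v$, choose operators $K_i^v$ by Lemma~\ref{lem:step}, and let $K_\bi$ be their ordered product along $\bi$. These products resolve the identity.

Let $\Phi^{(k)}_\bi$ be the composition that uses the agent's maps for the first $k$ steps and the Kraus operators for the rest. Then $\Phi^{(k)}_\bi$ and $\Phi^{(k-1)}_\bi$ differ only at step $k$. The input to that step is $\Phi_v(\rho)$, which is $p(v|\rho)$ times a state. By Eq.~(\ref{eq:contract}), the later steps cannot increase the summed trace norm of the difference. Lemma~\ref{lem:step} therefore gives
\begin{equation}
\sum_\bi\big\|\Phi^{(k)}_\bi(\rho)-\Phi^{(k-1)}_\bi(\rho)\big\|_1\le936\sum_{|v|=k-1}p(v|\rho)\,D_v\;.
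\end{equation}
Summing over $k=1,\ldots,n$ proves Eq.~(\ref{eq:records}), and Eq.~(\ref{eq:main}) follows by the triangle inequality.

For the converse, write the nonzero Kraus operators of a channel as $U_i\sqrt{E_i}$ with $U_i$ unitary. Let $Y_i$ be a unitary square root of $U_i$ with eigenphases in $(-\pi/2,\pi/2]$. The first step has POVM $\{E_i\}$ and maps $\Ad_{\sqrt{E_i}}$. After outcome $i$, the second and third steps each have POVM $\{I\}$ and map $\Ad_{Y_i}$.\footnote{We follow Ref.~\cite{DFS} in counting the one-element POVM as an action.} This plan reproduces the channel, and all its impurities vanish.

If $E_i$ has rank one, its defect is zero. Otherwise any plane in the support of $E_i$ is admissible and has $\langle\psi|\sqrt{E_i}|\psi\rangle>0$, so the outcome is steady. The eigenvalues of $Y_i$ lie on an arc shorter than a semicircle, so $\langle\psi|Y_i|\psi\rangle$ never vanishes. The last two steps are thus steady as well.
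\end{proof}

It follows that \emph{$\Lambda$ is a channel if and only if there is a plan of zero defect for which $\varepsilon$ vanishes identically.} More generally, the two halves of the theorem combine into the identity
\begin{equation}
\inf_{\text{channels }\Psi}\;\sup_\rho\|\Lambda(\rho)-\Psi(\rho)\|_1
\;=\;\inf_{\text{plans}}\;\sup_\rho\big(\varepsilon(\rho)+936\,\cD(\rho)\big)\;.
\label{eq:identity}
\end{equation}
The left side is the distance from $\Lambda$ to complete positivity. The right side is built entirely from prices for gambles on one system.

The theorem of Ref.~\cite{DFS} is contained in this one. The construction just given turns any measurement with Kraus operators $A_i$ into a plan of zero defect with the same probabilities and the same final states. If an outcome $i$ carries several operators $A_{ik}$, one treats $(i,k)$ as the outcome, which leaves the reflected state unchanged.

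\subsection{A Concrete Example}
\label{sec:example}

Is the factor $\sqrt{\mu_1/\mu_2}$ in the defect an artifact of our proof? A qubit shows that it is not. Let $0<s\le1$, $0<\nu\le1/2$, and $S={\rm diag}(1,s)$. Consider the coherent step
\begin{equation}
\Phi_1(\rho)=S\big((1-\nu)\rho+\nu\rho^{\rm T}\big)S\;,\qquad
\Phi_2(\rho)=(1-s^2)\langle1|\rho|1\rangle\,|1\rangle\langle1|\;.
\label{eq:example}
\end{equation}
The second outcome, absent when $s=1$, has zero defect. The first has $\mu_1=1$ and $\mu_2=s^2$.

If $\psi$ has Bloch vector $(x,y,z)$, then $\det\Phi_1[\psi]=\nu(1-\nu)s^2y^2$. Also $y^2\le4|\langle0|\psi\rangle|^2$, while the larger eigenvalue of $\Phi_1[\psi]$ lies between $|\langle0|\psi\rangle|^2$ and $1$. Hence
\begin{equation}
\nu(1-\nu)s^2\le\eta\le4\nu(1-\nu)s^2\;.
\end{equation}
For $\nu\le1/10$ we have $\langle\psi|\Phi_1[\psi]|\psi\rangle\ge(1-\nu)s^2>2\eta$. The outcome is then steady by Eq.~(\ref{eq:ticket}), and $D\le\eta/s\le4\nu s$.

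To see how far this is from complete positivity, define the real-linear functional
\begin{equation}
\chi(\Psi)=\langle1|\Psi(|0\rangle\langle0|)|1\rangle+\langle0|\Psi(|1\rangle\langle1|)|0\rangle-2\,{\rm Re}\,\langle1|\Psi(|0\rangle\langle1|)|0\rangle\;.
\end{equation}
Since $\chi(\Ad_K)=|K_{10}-K_{01}|^2$, it is nonnegative on completely positive maps. Equation~(\ref{eq:polar}) gives $|\chi(\Delta)|\le6\|\Delta\|$. But $\chi(\Phi_1)=-2\nu s$ and $\chi(\Phi_2)=0$. So an agent exactly indifferent to this step, with $\nu\le1/10$, has
\begin{equation}
\|\Lambda-\Psi\|\ge\frac{\nu s}{3}\ge\frac1{12}\,\eta\sqrt{\mu_1/\mu_2}\ge\frac{D}{12}
\end{equation}
for every channel $\Psi$. Thus Eq.~(\ref{eq:main}) is attained up to a constant factor, for every ratio $\mu_2/\mu_1$ in $(0,1]$ and for arbitrarily small impurity. The best constant lies between $1/12$ and $936$.

The same family shows that the square root in Theorem~\ref{thm:davies}(b) is necessary. Take $\nu=1/2$, so that $\eta\le s^2$. Then $\Phi_1$ is at least $s/6$ from every completely positive map, which covers the first and third forms in Eq.~(\ref{eq:davies}). Since $\Phi_1(\rho^{\rm T})=\Phi_1(\rho)$, the same bound holds for the second form. The distance to all three is therefore at least $\sqrt\eta/6$.

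\subsection{Discussion}

Three things went into the exact case: coherence, purity, and steadiness. None can be omitted. The action $\{I\}$ with update $\rho\mapsto\rho^{\rm T}$ is coherent and preserves purity, yet it is not completely positive. The example above with $s=1$ and $\nu=1/10$ is coherent and steady, and it is not completely positive either.

To see the need for coherence, keep the $\Lambda$ of this last example. It sends a Bloch vector $r=(x,y,z)$ to $r'=(x,0.8y,z)$. Let the POVM be $\{I/2,I/2\}$. For a pure prior, let the two updates have Bloch vectors $r'\pm\sqrt{1-|r'|^2}\,n$, where $n$ is a unit vector perpendicular to $r$ and $r'$. For a mixed prior, let both be $r'$. Pure states stay pure, with fidelity at least $0.9$ to the prior, and the reflected state is $\Lambda(\rho)$. By Theorem~\ref{thm:main} this policy must violate Eq.~(\ref{eq:coherent}). It is therefore essential to apply reflection to tickets that mention the intermediate outcome.

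These examples also mark the limits of our claim. Purity and steadiness are judgments, and no Dutch book forces them on an agent. What the theorem shows is that, to the extent she makes them, she has no need of a separate axiom of complete positivity. Which channel she ends up with, including its unitary part, remains her judgment as well. Finally, we have assumed a finite dimension and policies defined for all priors.

\section{Continuous Dynamics}
\label{sec:continuous}

Reference~\cite{DFS} obtains a master equation by assigning Kraus operators to a detector that clicks or fails to click in each short interval. We can now do without that assignment. Here it matters that Eq.~(\ref{eq:main}) is linear in the defect. If each of $n$ gentle steps creates an impurity of order $1/n$, a square-root bound would sum to order $\sqrt n$ and say nothing.

Let $\Lambda_t(\rho)$ be the agent's state for gambles after a period $t\ge0$ of inaction, and suppose it is continuous in $t$. A \emph{monitoring} specifies a coherent step for each duration $h=2^{-n}$, to be repeated at intervals of length $h$. Let $D_h$ be the defect of that step and $T_h=\sum_i\Phi_i$ its reflected map. The agent is \emph{indifferent} to the monitoring if
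\begin{equation}
\Lambda_t(\rho)=\lim_{h\to0}T_h^{\,t/h}(\rho)
\label{eq:monitor}
\end{equation}
for every $\rho$ and every dyadic $t\ge0$. The \emph{defect rate} of the monitoring is $\gamma=\liminf_{h\to0}D_h/h$.

Recall the theorem of Gorini, Kossakowski, and Sudarshan~\cite{GKS} and Lindblad~\cite{Lindblad}. The maps $e^{t\cL_0}$ are channels for all $t\ge0$ if and only if
\begin{equation}
\cL_0(\rho)=-i(H\rho-\rho H)+\sum_{k=1}^m\Big(L_k\rho L_k^\dagger-\tfrac12L_k^\dagger L_k\rho-\tfrac12\rho L_k^\dagger L_k\Big)
\label{eq:lindblad}
\end{equation}
for some Hermitian $H$ and operators $L_k$.

\begin{theorem}
\label{thm:continuous}
If the agent is indifferent to a monitoring with finite defect rate $\gamma$, then $\Lambda_t=e^{t\cL}$ for a linear map $\cL$, and there is a generator $\cL_0$ of the form~(\ref{eq:lindblad}) with
\begin{equation}
\|\cL-\cL_0\|\le936\,\gamma\;.
\end{equation}
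Conversely, every generator~(\ref{eq:lindblad}) arises from a monitoring whose steps are gentle and have zero defect for all small $h$.
\end{theorem}

\begin{proof}
For dyadic times, Eq.~(\ref{eq:monitor}) shows that $\Lambda_t$ is linear, that $\Lambda_0=\id$, and that $\Lambda_{t+s}=\Lambda_t\Lambda_s$. Continuity extends these properties to all times. A continuous semigroup of matrices has the form $e^{t\cL}$.

Fix a dyadic $t>0$. The plan with $t/h$ steps has $\cD=tD_h/h$. By Theorem~\ref{thm:main} and the compactness of the set of channels, there is a channel $\Psi_t$ with $\|\Lambda_t-\Psi_t\|\le936\gamma t$. Hence $\cL_t=(\Psi_t-\id)/t$ satisfies $\|\cL_t-\cL\|\le936\gamma+o(1)$ as $t\to0$. Along a subsequence it converges to some $\cL_0$ with $\|\cL_0-\cL\|\le936\gamma$. For $s\ge0$, the map
\begin{equation}
e^{s\cL_t}=e^{-s/t}\sum_{k\ge0}\frac{(s/t)^k}{k!}\,\Psi_t^k
\end{equation}
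is a mixture of channels. Its limit $e^{s\cL_0}$ is a channel too, so $\cL_0$ has the form~(\ref{eq:lindblad}).

For the converse we use the usual diffusive measurement. Take $m\ge1$, allowing $L_1=0$. Put $C=-iH-\frac12\sum_kL_k^\dagger L_k$ and
\begin{equation}
A_{k\pm}=\frac1{\sqrt{2m}}\Big(I+hC\pm\sqrt{mh}\,L_k\Big)\;.
\end{equation}
Then $G=\sum A_{k\pm}^\dagger A_{k\pm}=I+O(h^2)$. For small $h$, the operators $A_{k\pm}G^{-1/2}$ define a step with $T_h=\id+h\cL_0+O(h^2)$, so that $T_h^{\,t/h}\to e^{t\cL_0}$. Each of these operators tends to $I/\sqrt{2m}$, so the step is eventually gentle, and it has $\bar\eta=0$.
\end{proof}

At $\gamma=0$ we obtain precisely the Lindblad equations. This should be compared with the work of Di\'osi~\cite{Diosi} and of Caiaffa, Smirne, and Bassi~\cite{CSB}. They showed that master equations which are positive without being completely positive can still be unraveled into continuous trajectories of pure states. Purity and continuity of the trajectories are thus insufficient by themselves. By Theorem~\ref{thm:continuous}, such a master equation cannot come from a coherent monitoring unless the defect rate is at least $1/936$ of its distance from Lindblad form.

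\section{Decoherence}
\label{sec:decoherence}

It may seem odd that a condition about preserving purity should account for dynamics that destroys it. But the condition concerns the states the agent would hold \emph{after learning the outcomes}, whereas decoherence concerns their average. A plan of zero defect can represent any channel, however noisy.

This suggests distinguishing two ways in which an agent's state may become mixed. One is that she has not made a measurement whose outcome would have left her state pure. The other is a loss of sharpness she expects even with the outcome in hand. For gentle measurements, only the second can take her away from complete positivity. Indeed, suppose $\Lambda$ is at distance $\ell$ from the channels, and she is indifferent to a plan of gentle steps. Then Theorem~\ref{thm:main} gives
\begin{equation}
\max_\rho\sum_vp(v|\rho)\,\bar\eta_v\;\ge\;\frac{\ell}{26\cdot936}\;,
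\end{equation}
whatever the dimension and however finely she subdivides her measurements.

The restriction to gambles on the system itself is essential to this independence of dimension. Consider the action $\{I\}$ with update $\rho\mapsto(1-\nu)\rho+\nu\rho^{\rm T}$ in dimension $d$, where $\nu<1/2$. Its defect is at most $\nu$, and no ticket on the system changes price by more than $\nu$. Yet if the same map is applied formally to half of a maximally entangled pair, the projector onto the antisymmetric subspace receives the weight $-\nu(d-1)/2$. By the usual test with a second system, the violation of complete positivity grows without bound. No analogue of Eq.~(\ref{eq:main}) with a dimension-free constant can therefore hold in the diamond norm. If the agent does care about a larger system, she needs a policy for it, and Theorem~\ref{thm:main} applies to that policy with the same constant.

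\section{Conclusion}
\label{sec:conclusion}

DeBrota, Fuchs, and Schack traced the form of quantum dynamics back to the form of measurement updates, and there they adopted an axiom. We have carried the argument a stage further. Reflection makes an update policy linear and positive. If the policy also keeps sharp beliefs sharp, and on one Bloch sphere does not reverse them, it is a Kraus rule. Indifference then makes the agent's dynamics a channel, and every channel is reached in this way.

Purity and indifference need hold only approximately. The resulting error is linear in the expected defect, with a constant that is the same for a qubit and for a large quantum computer, and it survives the passage to continuous time. We have not tried to optimize that constant, and its best value remains open.

\end{document}
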